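# Complete conformal metrics with prescribed curvature, without boundary estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Yuan's theorem on complete conformal metrics with a prescribed curvature function of the Einstein tensor, and of its extension to modified Schouten tensors. We approximate by problems on a closed manifold instead of by Dirichlet problems. A single interior estimate bounds the gradient and the Hessian together. We also recover the boundary asymptotics and uniqueness.

## 1. Introduction

Let $(\bar M,g)$ be a compact Riemannian manifold of dimension $n\ge3$, with interior $M$ and smooth nonempty boundary. Let $\rho\in C^\infty(\bar M)$ be positive in $M$ and equal to $\operatorname{dist}_g(\cdot,\partial M)$ near $\partial M$. Write $\mathbf 1=(1,\dots,1)$, $e_1=(1,0,\dots,0)$, and
$$\Gamma_n=\{\lambda\in\mathbb R^n:\text{all }\lambda_i>0\},\qquad \Gamma_1=\{\lambda\in\mathbb R^n:\textstyle\sum\lambda_i>0\}.$$
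Call $(f,\Gamma)$ a *standard pair* if:

- $\Gamma$ is an open symmetric convex cone with $\Gamma_n\subseteq\Gamma\subseteq\Gamma_1$;
- $f\in C^\infty(\Gamma)\cap C(\bar\Gamma)$ is symmetric, concave, homogeneous of degree one, positive in $\Gamma$, and zero on $\partial\Gamma$.

Let $G_g=\mathrm{Ric}_g-\frac12R_gg$ be the Einstein tensor, and let $\lambda_g$ denote eigenvalues with respect to $g$. The main theorem of [Y1] is the following.

**Theorem 1** ([Y1, Theorem 1.1]). *Let $(f,\Gamma)$ be a standard pair with $\Gamma\ne\Gamma_n$. Suppose that some $C^2$ conformal metric $\underline g$ satisfies $\lambda_{\underline g}(G_{\underline g})\in\Gamma$ on $\bar M$. Then for every positive $\psi\in C^\infty(\bar M)$ there is a smooth complete conformal metric $\tilde g$ on $M$ with*
$$\lambda_{\tilde g}(G_{\tilde g})\in\Gamma,\qquad f(\lambda_{\tilde g}(G_{\tilde g}))=\psi .$$

We prove it in a more general form, which also shortens the formulas. Let
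$$B_g=-\frac1{n-2}\Big(\mathrm{Ric}_g-\frac{R_g}{2(n-1)}g\Big)$$
be minus the Schouten tensor. Given a standard pair $(F,K)$, call $g$ *admissible* if $\lambda_g(B_g)\in K$.

**Theorem 2.** *Let $(F,K)$ be a standard pair with $e_1\in K$. Suppose that some $C^2$ conformal metric is admissible on $\bar M$, and let $\psi\in C^\infty(\bar M)$ be positive.*

*(a) There is a smooth complete admissible metric $\tilde g=e^{2w}g$ on $M$ with $F(\lambda_{\tilde g}(B_{\tilde g}))=\psi$.*

*(b) There is only one such metric, and $w+\log\rho-\frac12\log\frac{F(\mathbf 1)}{2\psi}\to0$ at $\partial M$.*

Sections 2–4 prove Theorems 1 and 2(a). Section 5 proves (b). Section 6 deduces the other theorems of [Y1] on complete metrics, namely Theorems 1.2, 1.3, 1.10 and 1.11 there.

### Previous results

The scalar curvature case is due to Loewner–Nirenberg [LN] and Aviles–McOwen [AM]. The Ricci case is due to Guan [G] and Gursky–Streets–Warren [GSW].

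After [Y1], Yuan removed the hypothesis on $\underline g$ from Theorem 1, obtained Theorem 2(a), and treated nonhomogeneous $f$ [Y2, Y3, Y4]. For constant $\psi$, Duncan and Nguyen [DN1; DN2, Theorem 1.7] proved existence, the asymptotics, and uniqueness among solutions with $w\to+\infty$ at $\partial M$. They also obtained Lipschitz viscosity solutions when $e_1\in\partial K$. We do not treat that case or nonhomogeneous $f$.

The proofs of Yuan and of Duncan–Nguyen solve Dirichlet problems and let the boundary values tend to infinity. In [Y1] this takes:

- separate interior gradient and Hessian estimates;
- upper and lower boundary barriers;
- boundary Hessian estimates and boundary regularity theory;
- the Aviles–McOwen theorem, to bound the approximations from above;
- a further barrier argument for completeness.

The proof in [DN2] also uses the local gradient estimate of Chu–Li–Li [CLL].

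### What is new

The existence statements are known. Our contribution is the proof, which makes two simplifications.

1. **No boundary value problem is solved.** We write down a complete metric $h$ that solves the equation up to a bounded factor, and transplant the equation to the double of $M$. There the maximum principle gives a uniform two-sided bound on the conformal factor relative to $h$. This one bound replaces the last four items above.
2. **There is only one derivative estimate**, Lemma 4. It passes directly from $C^0$ to $C^2$.

In addition, (b) assumes only completeness. The uniqueness argument in [Y1] tacitly uses $w\to+\infty$ at $\partial M$, and [DN2] assumes it. We prove it.

Several ideas are borrowed. The algebra in Section 2 is a condensed form of Yuan's. The continuity argument on a closed manifold follows Gursky–Viaclovsky [GV]. Combining a Hessian term and $|du|^2$ in one test function is due to S. Chen [C]. Here a weight $e^{\varepsilon u^2}$ and Euler's identity make that device work for every cone containing $e_1$. Seeking a bounded correction to an explicit complete metric is in the spirit of Cheng–Yau [CY].

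### Results used without proof

A smooth symmetric concave function of the eigenvalues is a smooth concave function of the symmetric matrix (see [CNS]). We also use three textbook facts.

- **Evans–Krylov and Schauder interior estimates** [GT, Chapters 6 and 17]. Let $\Phi(x,u,Du,D^2u)=0$ be a smooth elliptic equation, concave in $D^2u$. Its $C^{2,\alpha}$ solutions are smooth. Solutions whose 2-jets stay in a fixed compact subset of the domain of $\Phi$ have uniform interior bounds on all derivatives. These bounds depend on $\Phi$ only through its ellipticity constants and bounds on its derivatives.
- **Linear theory.** On a closed manifold, an elliptic operator $a^{ij}\nabla_{ij}+b^i\nabla_i+c$ with smooth coefficients and $c<0$ is an isomorphism $C^{2,\alpha}\to C^\alpha$.
- **Krylov–Safonov Harnack inequality** [GT, Corollary 9.25], used only for (b). A positive solution of a uniformly elliptic equation $a^{ij}z_{ij}+b^iz_i+cz=0$ with bounded coefficients in $\{|y|<3\}$ satisfies $\sup_{|y|\le1}z\le C\inf_{|y|\le1}z$. The constant depends only on $n$, the ellipticity constants and the coefficient bounds.

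## 2. Algebra

### Theorem 2(a) implies Theorem 1

Put $t=\frac{\tau-1}{n-2}$. The modified Schouten tensor is
$$S^\tau_g=\frac1{n-2}\Big(\mathrm{Ric}_g-\frac{\tau R_g}{2(n-1)}g\Big)=t(\operatorname{tr}_gB_g)g-B_g .$$
Thus $\lambda_g(S_g^\tau)=T\lambda_g(B_g)$, where $T\lambda=t(\sum\lambda_i)\mathbf 1-\lambda$. Suppose that $(f,\Gamma)$ is a standard pair and
$$Te_1=(t-1,t,\dots,t)\in\Gamma. \tag{1}$$
Then $nt-1>0$. So $T$ is invertible and preserves the sign of $\sum\lambda_i$. Hence
$$K=T^{-1}\Gamma,\qquad F=(n-2)\,f\circ T \tag{2}$$
is a standard pair with $e_1\in K$.

The Einstein tensor is $(n-2)S^{n-1}_g$, which corresponds to $t=1$. If $\Gamma\neq\Gamma_n$, some $\lambda\in\Gamma$ has $\lambda_1\le0$. Adding a nonnegative vector and rescaling gives $(0,1,\dots,1)\in\Gamma$, which is (1). So Theorem 1 is Theorem 2(a) for the pair (2).

### Ellipticity

From now on $(F,K)$ is as in Theorem 2. We regard $K$ as an open convex cone of symmetric matrices, and $F$ as a function on it. Tensors are identified with their matrices in an orthonormal frame, and $a\cdot W=a^{ij}W_{ij}$. Since $e_1\in K$, we can fix $\theta>0$ such that
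$$\xi\otimes\xi-\theta I\in K\quad\text{for all unit vectors }\xi. \tag{3}$$

**Lemma 3.** *For $W\in K$, put $\mathcal F=\operatorname{tr}DF(W)$ and $a=DF(W)/\mathcal F$. Then*
$$\mathcal F\ge F(I),\qquad \theta I\le a\le I,\qquad a\cdot W=F(W)/\mathcal F,\qquad a\cdot Y\ge0\ \text{ for }Y\in\bar K .$$
*Moreover, if $W'\ge W$, then $W'\in K$ and $F(W')\ge F(W)$.*

*Proof.* Euler's identity says $DF(W)\cdot W=F(W)$. So concavity gives $DF(W)\cdot Y\ge F(Y)\ge0$ for $Y\in\bar K$. Take $Y=I$ and $Y=\xi\otimes\xi-\theta I$, and note that $\operatorname{tr}a=1$. The last assertion follows from $K+\bar K\subseteq K$ and $DF>0$. ∎

## 3. The interior estimate

On a Riemannian manifold $(X,h)$, put $Q(p)=\frac12|p|^2h-p\otimes p$. The conformal change formula is
$$B_{e^{2u}h}=\nabla^2u+Q(du)+B_h. \tag{4}$$
Let $B$ be *any* smooth symmetric 2-tensor with values in $K$, and let $\varphi$ be a smooth function. We study the equation
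$$W:=\nabla^2u+Q(du)+B\in K,\qquad F(W)=F(B)\,e^{2(u-\varphi)} . \tag{5}$$

**Lemma 4.** *Let $U'\Subset U\Subset X$ be open, and let $u$ be a smooth solution of (5) on $U$ with $|u|\le m$. Then*
$$E:=1+|du|^2+|\nabla^2u|\le C\quad\text{on }U'.$$
*The constant depends only on $m,F,U,U'$, on $h|_U$ and $B|_U$, and on a bound for $\|\varphi\|_{C^2(U)}$.*

*Proof.* Let $\mu$ be the largest eigenvalue of $\nabla^2u$. Since $\operatorname{tr}W>0$, we have $\Delta u\ge-C(1+|du|^2)$. All eigenvalues of $\nabla^2 u$ lie between $\Delta u-(n-1)\mu$ and $\mu$. So we can fix $N\ge1/\theta$ such that
$$C^{-1}E\le\mu+N(1+|du|^2)\le CE .$$
Take $\eta\in C_c^\infty(U)$ with $0\le\eta\le1$ and $\eta=1$ on $U'$. Let $x_0$ be a maximum point of
$$Z=\eta^2e^{\varepsilon u^2}\big(\mu+N(1+|du|^2)\big).$$
We choose $\varepsilon\in(0,1]$ at the end. Until then, constants do not depend on it.

Choose an orthonormal frame at $x_0$ with $u_{11}=\mu$, and extend it by parallel transport along geodesics from $x_0$. Then $P=u_{11}+N(1+|du|^2)$ is smooth near $x_0$, and $\eta^2e^{\varepsilon u^2}P$ has a local maximum at $x_0$. We compute at $x_0$, using $a$ from Lemma 3 and
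$$L=a^{ij}\nabla_{ij}+b^l\nabla_l,\qquad b^l=u_l-2a^{il}u_i .$$

Differentiate (5) once and twice, and divide by $\mathcal F\ge F(I)$. Using the concavity of $F$ in the second line, we get
$$a^{ij}\nabla_ku_{ij}+b^lu_{lk}=O(\sqrt E),$$
$$a^{ij}\nabla_{11}u_{ij}+b^l\nabla_{11}u_l+\sum_lu_{1l}^2-2a^{ij}u_{1i}u_{1j}\ge-CE .$$
Commuting covariant derivatives costs $O(\sqrt E)$ in the first line and $O(E)$ in the second. Hence
$$L|du|^2\ge2\theta|\nabla^2u|^2-CE,\qquad Lu_{11}\ge-|\nabla^2u|^2-CE,$$
and therefore
$$LP\ge|\nabla^2u|^2-CE. \tag{6}$$

Next,
$$Lu=a\cdot\big(\nabla^2u+2Q(du)\big)=2a\cdot(W-B)-a\cdot\nabla^2u .$$
Since $a\cdot W=F(W)/\mathcal F$ is bounded, $|Lu|\le C(1+|\nabla^2u|)$. Thus
$$L(u^2)=2a^{ij}u_iu_j+2uLu\ge2\theta E-C(1+|\nabla^2u|). \tag{7}$$

At the maximum, $d\log P=-2\varepsilon u\,du-2\,d\eta/\eta$, so $|d\log P|^2\le C\varepsilon^2E+C\eta^{-2}$. By (6) and (7),
$$\begin{aligned}
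0&\ge\frac{LP}P-|d\log P|^2+\varepsilon L(u^2)+2L\log\eta\\
&\ge\Big(\frac{|\nabla^2u|^2}{CE}-C\varepsilon|\nabla^2u|\Big)+(2\theta\varepsilon-C\varepsilon^2)E-\frac{C\sqrt E}{\eta}-\frac C{\eta^2}.
\end{aligned}$$
Completing the square shows that the first bracket is at least $-C\varepsilon^2E$. For a small fixed $\varepsilon$ we obtain
$$\theta\varepsilon\,\eta^2E\le C\eta\sqrt E+C .$$
So $\eta^2E\le C$ at $x_0$. Hence $Z\le C$ everywhere, which proves the lemma. ∎

Under the hypotheses of Lemma 4, $W$ is bounded on $U'$ and $F(W)$ has a positive lower bound. Since $F=0$ on $\partial K$, the tensor $W$ stays in a compact subset of $K$. The Evans–Krylov and Schauder estimates then give the following.

**Compactness.** *Fix $h$ and $B$, and let $\varphi_j\to\varphi$ in $C^\infty_{\rm loc}$. Any uniformly bounded sequence of corresponding solutions of (5) has a subsequence converging in $C^\infty_{\rm loc}$ to a solution for $\varphi$.*

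## 4. Existence

**Lemma 5.** *If $X$ is closed, then (5) has a smooth solution with $\sup|u|\le\sup|\varphi|$.*

*Proof.* Replace $\varphi$ by $s\varphi$, where $0\le s\le1$. At a maximum of a solution $u$ we have $W\le B$, so $u\le s\varphi$ there. At a minimum we have $W\ge B$, so $u\ge s\varphi$ there. Hence $\sup|u|\le\sup|\varphi|$.

The set of $s$ for which a solution exists contains $0$, with $u=0$. It is closed by compactness. It is open by the implicit function theorem, because the linearization $\mathcal FL-2F(W)$ has negative zeroth-order coefficient. So it contains $1$. ∎

Admissibility is an open condition in $C^2$. After smoothing the given conformal factor, we may therefore assume that $g$ itself is admissible on $\bar M$. This change of background metric alters $w+\log\rho$ only by $o(1)$ at $\partial M$.

**Lemma 6.** *Let $v=1-e^{-k\rho}$ with $k$ large. Then $h=v^{-2}g$ is complete on $M$, and $h^{-1}B_h$ extends smoothly to $\bar M$ with eigenvalues in $K$.*

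*Proof.* Completeness follows from $v\le k\rho$. By (4), with derivatives taken with respect to $g$,
$$h^{-1}B_h=g^{-1}\Big(v^2B_g-v\nabla^2v+\tfrac12|dv|^2g\Big). \tag{8}$$
Fix a collar $\{\rho\le\rho_0\}$ on which $|d\rho|=1$. There, by (3),
$$-\nabla^2v=k^2e^{-k\rho}\big(d\rho\otimes d\rho-k^{-1}\nabla^2\rho\big)\in K$$
for large $k$. So on the collar all three terms in (8) lie in $\bar K$, and the last lies in $K$. On $\{\rho\ge\rho_0\}$ we have $v\to1$ in $C^2$ as $k\to\infty$. There (8) converges uniformly to $g^{-1}B_g$, which lies in $K$. ∎

**Proof of Theorem 2(a).** Take $h$ from Lemma 6 as the background metric on $M$, and put
$$B=B_h,\qquad\varphi=\tfrac12\log\frac{F(B)}{\psi}\in C^\infty(\bar M). \tag{9}$$
By (4), the metric $e^{2u}h$ is admissible and has the prescribed curvature exactly when $u$ solves (5). It is complete if $u$ is bounded. So it suffices to find a bounded solution of (5) on $M$.

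Let $X$ be the double of $\bar M$. Choose $\chi_j\in C_c^\infty(M)$ with $0\le\chi_j\le1$, such that on each compact subset of $M$ we have $\chi_j=1$ for large $j$. Let $h_j$ be any smooth metric on $X$ that equals $h$ on $\operatorname{supp}\chi_j$. Put
$$B_j=\chi_jB+(1-\chi_j)h_j,\qquad\varphi_j=\chi_j\varphi .$$
By convexity, the eigenvalues of $B_j$ with respect to $h_j$ lie in $K$. Lemma 5 gives solutions $u_j$ on $X$ for the data $(h_j,B_j,\varphi_j)$, with
$$|u_j|\le\sup_M|\varphi| .$$
On each compact subset of $M$, these data equal $(h,B,\varphi)$ for large $j$. By compactness and a diagonal argument, a subsequence of $u_j$ converges in $C^\infty_{\rm loc}(M)$ to a bounded solution of (5). ∎

This also completes the proof of Theorem 1.

## 5. Asymptotics and uniqueness

We now prove Theorem 2(b). Keep $h,B,\varphi$ as in (9), and let $e^{2u}h$ be any smooth complete admissible solution. The main point is to show that
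$$u-\varphi\to0\quad\text{at }\partial M. \tag{10}$$

Each $x\in M$ is the centre of a coordinate ball $\{|y|<3\}\subset M$ in which $h$ is equivalent to the Euclidean metric and has bounded Christoffel symbols, uniformly in $x$. To obtain these charts, fix a finite atlas of $\bar M$ and dilate about $x$ by $1/(r_0v(x))$, with $r_0$ small and fixed. Write $D_x=\{|y|\le1\}$. Constants below do not depend on $x$.

**Step 1: $u$ is bounded above.** Let $\eta=1-|y|^2$. At a maximum of $u+\log\eta$ in $D_x$, we have $|du|\le C\eta^{-1}$ and $\nabla^2u\le C\eta^{-2}h$. So $W\le C\eta^{-2}h$, and $\psi e^{2u}=F(W)\le C\eta^{-2}$ there. Hence $e^{u(x)}\le\max\eta e^u\le C$.

**Step 2: there is $c>0$ such that**
$$u\le c\,u(x)+C\quad\text{on }D_x. \tag{11}$$
The vector $(-\frac12-\beta,\frac12,\dots,\frac12)$ lies in $K$ for $\beta=-1$, but not for large $\beta$. Fix $\beta$ for which it lies on $\partial K$. Then $W=H+Y+B$, where
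$$H=\nabla^2u+\beta\,du\otimes du,\qquad Y=Q(du)-\beta\,du\otimes du\in\partial K .$$
Lemma 3 and Step 1 give $a\cdot H\le a\cdot W\le C$.

Let $a'$ define a supporting hyperplane of $K$ at $Y$. Thus $a'\cdot Y=0$, the functional $a'$ is positive on $K$, and we may normalize $\operatorname{tr}a'=1$. By (3), $\theta I\le a'\le I$. Also $a'\cdot H=a'\cdot(W-B)\ge-C$.

So at each point some convex combination $\bar a$ of $a$ and $a'$ satisfies $\theta I\le\bar a\le I$ and $|\bar a\cdot H|\le C$. After increasing $C$, a partition of unity gives a smooth $\bar a$ with these two properties.

Put $z=e^{\beta u}$ if $\beta\ne0$, and $z=1+\sup u-u$ if $\beta=0$. In both cases $z>0$ and $|\bar a\cdot\nabla^2z|\le Cz$. The Harnack inequality gives $C^{-1}\le z/z(x)\le C$ on $D_x$, and (11) follows.

**Step 3: a dichotomy.** There is $C_0$ such that, for all small $\delta>0$ and all $x\in M$,
$$u(x)\ge\min_{D_x}\varphi-C_0\delta\qquad\text{or}\qquad u(x')\le u(x)-\delta\ \text{ for some }x'\in D_x. \tag{12}$$
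Indeed, let $x'$ minimize $u+\delta|y|^2$ on $D_x$. If $x'\in\partial D_x$, the second alternative holds. Otherwise $W\ge B-C\delta h$ at $x'$. Since $B$ ranges in a compact subset of $K$, this gives $F(W)\ge(1-C\delta)F(B)$. Then (5) yields $u(x)\ge u(x')\ge\varphi(x')-C_0\delta$.

**Step 4: proof of (10).** Start at $x_0=x$. As long as the first alternative in (12) fails at $x_j$, use the second to choose $x_{j+1}\in D_{x_j}$. Then $u(x_j)\le u(x)-j\delta$. By (11), the distance from $x_j$ to $x_{j+1}$ in the metric $e^{2u}h$ is at most $Ce^{-cj\delta}$.

An infinite sequence would be Cauchy for this metric. It could not converge, because $u(x_j)\to-\infty$. By completeness, the process therefore stops at some $x_J$, and
$$u(x)\ge u(x_J)\ge\min_{D_{x_J}}\varphi-C_0\delta .$$
Together with Step 1, this gives $J\le C/\delta$. So $D_{x_J}$ lies in the $h$-ball of radius $C/\delta$ about $x$. Since $|d\log v|_h$ is bounded, the $g$-diameter of this ball tends to $0$ as $x\to\partial M$. As $\varphi$ is uniformly continuous,
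$$\liminf_{x\to\partial M}(u-\varphi)\ge-C_0\delta .$$

Now repeat Steps 3 and 4 with the inequalities reversed, maximizing $u-\delta|y|^2$. This time the process stops within $C/\delta$ steps because $u$ is bounded. We obtain $\limsup_{x\to\partial M}(u-\varphi)\le C\delta$. Letting $\delta\to0$ proves (10).

**Conclusion.** We have $w=u-\log v$ and $v/\rho\to k$ at $\partial M$. By (8), $F(B)=\frac12k^2F(\mathbf 1)$ on $\partial M$. So (10) is the asymptotic formula in (b).

If $u_1,u_2$ are two complete solutions, then $u_1-u_2\to0$ at $\partial M$. At a positive maximum of $u_1-u_2$ we would have $W_1\le W_2$. This gives $\psi e^{2u_1}\le\psi e^{2u_2}$, a contradiction. So $u_1\le u_2$, and by symmetry $u_1=u_2$. ∎

## 6. The other theorems of [Y1] on complete metrics

Normalize $f(\mathbf 1)=1$. The pair (2) then has $F(\mathbf 1)=n\tau+2-2n$, and Theorem 2 gives the following.

**Corollary 7.** *Let $(f,\Gamma)$ be a standard pair satisfying (1). Suppose that some $C^2$ conformal metric has $\lambda(S^\tau)\in\Gamma$ on $\bar M$. Then for each positive $\psi\in C^\infty(\bar M)$ there is exactly one smooth complete metric $\tilde g=e^{2w}g$ on $M$ with*
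$$\lambda_{\tilde g}(S^\tau_{\tilde g})\in\Gamma,\qquad f(\lambda_{\tilde g}(S^\tau_{\tilde g}))=\frac\psi{n-2}.$$
*It satisfies $w+\log\rho-\frac12\log\frac{n\tau+2-2n}{2\psi}\to0$ at $\partial M$.*

The case $\tau=n-1$, $\psi|_{\partial M}=1$ is [Y1, Theorem 1.3].

**The range of $\tau$.** In place of (1), [Y1, Theorem 1.10] assumes $t>1-\kappa\vartheta$. Here $\kappa$ is the largest number of negative entries of a vector in $\Gamma$. The constant $\vartheta>0$ is such that, at each point of $\Gamma$, at least $\kappa+1$ of the partial derivatives $f_i$ are at least $\vartheta\sum_jf_j$.

This assumption implies (1). As in Lemma 3, all $f_i$ are nonnegative, so $f_1\le(1-\kappa\vartheta)\sum_jf_j$ throughout $\Gamma$. Thus $f$ is nondecreasing in the direction $\nu=(1-\kappa\vartheta)\mathbf 1-e_1$. The ray $\mathbf 1+s\nu$, $s\ge0$, therefore never reaches $\partial\Gamma$, where $f=0$. Hence $\nu+s^{-1}\mathbf 1\in\Gamma$ for every $s>0$, which is (1) for every $t>1-\kappa\vartheta$.

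So Corollary 7 contains [Y1, Theorem 1.10]. It does not need the restrictions $\tau\ge2$ and $\psi|_{\partial M}=1$ imposed there for uniqueness and asymptotics.

**Admissible metrics when $\tau\ge2$.** We recall Yuan's construction [Y1, Y2]. If $\tau\geq 2$, then
$$T(-1,1,\dots,1)=(\tau,\tau-2,\dots,\tau-2)\in\bar\Gamma,$$
so $Q(p)\in\bar K$ for all $p$. Let $\sigma\ge0$ be a smooth function on $\bar M$ without critical points, and put $u=e^{k\sigma}$. By (3), for large $k$,
$$\nabla^2u+B_g=k^2e^{k\sigma}\big(d\sigma\otimes d\sigma+O(1/k)\big)\in K .$$
By (4), $e^{2u}g$ is admissible.

On the product of a closed manifold and a bounded Euclidean domain, take $\sigma$ to be a Euclidean coordinate plus a constant. This gives [Y1, Theorems 1.2 and 1.11].

Such a $\sigma$ exists on every connected $\bar M$: take a Morse function on the double, and move its finitely many critical points out of $\bar M$ by a diffeomorphism. So for connected $\bar M$ the hypothesis on $\underline g$ in Theorem 1 holds automatically, as shown in [Y2].

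## References

[AM] P. Aviles and R. McOwen, *Complete conformal metrics with negative scalar curvature in compact Riemannian manifolds*, Duke Math. J. 56 (1988).

[C] S. Chen, *Local estimates for some fully nonlinear elliptic equations*, Int. Math. Res. Not. (2005); arXiv:math/0510652.

[CLL] B. Chu, Y. Y. Li and Z. Li, *Liouville theorems for conformally invariant fully nonlinear equations. I*, arXiv:2311.07542.

[CNS] L. Caffarelli, L. Nirenberg and J. Spruck, *The Dirichlet problem for nonlinear second order elliptic equations, III*, Acta Math. 155 (1985).

[CY] S.-Y. Cheng and S.-T. Yau, *On the existence of a complete Kähler metric on non-compact complex manifolds and the regularity of Fefferman's equation*, Comm. Pure Appl. Math. 33 (1980).

[DN1] J. A. J. Duncan and L. Nguyen, *The $\sigma_k$-Loewner–Nirenberg problem on Riemannian manifolds for $k<n/2$*, arXiv:2310.01346.

[DN2] J. A. J. Duncan and L. Nguyen, *The $\sigma_k$-Loewner–Nirenberg problem on Riemannian manifolds for $k=n/2$ and beyond*, arXiv:2507.16394.

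[G] B. Guan, *Complete conformal metrics of negative Ricci curvature on compact manifolds with boundary*, Int. Math. Res. Not. (2008).

[GSW] M. Gursky, J. Streets and M. Warren, *Existence of complete conformal metrics of negative Ricci curvature on manifolds with boundary*, Calc. Var. Partial Differential Equations 41 (2011).

[GT] D. Gilbarg and N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[GV] M. Gursky and J. Viaclovsky, *Fully nonlinear equations on Riemannian manifolds with negative curvature*, Indiana Univ. Math. J. 52 (2003); arXiv:math/0210303.

[LN] C. Loewner and L. Nirenberg, *Partial differential equations invariant under conformal or projective transformations*, in Contributions to Analysis, Academic Press, 1974.

[Y1] R. Yuan, *On the partial uniform ellipticity and complete conformal metrics with prescribed curvature functions on manifolds with boundary*, arXiv:2011.08580.

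[Y2] R. Yuan, *The partial uniform ellipticity and prescribed problems on the conformal classes of complete metrics*, arXiv:2203.13212.

[Y3] R. Yuan, *An extension of prescribed problems on the conformal classes of complete metrics*, arXiv:2304.12835.

[Y4] R. Yuan, *The structure of fully nonlinear equations and its applications to prescribed problems on complete conformal metrics*, arXiv:2503.18757.
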